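\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pp}{{\mathcal P}}

\title{An Elementary Approach to Degenerate Maxima of Hamiltonian Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a half-page proof of Chance's theorem that the totally degenerate fixed local maxima of a Hamiltonian loop form an open set, so that a nonconstant loop has no totally degenerate fixed global maximum. The proof takes place in one Darboux chart and uses only calculus. We also shorten the passage from this theorem to its applications to uniruled manifolds and Hofer geometry.
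\end{abstract}

\section{Introduction and Main Results}

This paper concerns loops of Hamiltonian diffeomorphisms whose Hamiltonian is maximized at the same point at every time. McDuff \cite{mc} studied such loops when the maximum is nondegenerate. Chance \cite{ch} removed this assumption by showing, with holomorphic curves, that a global maximum of this kind is never totally degenerate unless the loop is constant. Our purpose is to prove his theorem by integrating one elementary identity.

We fix a closed, connected symplectic manifold $(M,\omega)$ of dimension $2n$. A smooth Hamiltonian $H_t:M\to\R$, $t\in[0,1]$, determines a vector field $X_t$ by $\omega(X_t,\cdot)=dH_t$, and a flow $\phi_t$ with $\phi_0=\Id$. The flow is a \emph{loop} if $\phi_1=\Id$. The following terminology is that of \cite{ch}.

\begin{defn}
A point $x_0$ is a fixed local maximum if it has a neighborhood $U$, independent of $t$, such that $H_t\le H_t(x_0)$ on $U$ for every $t$. It is a fixed global maximum if one can take $U=M$.
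\end{defn}

Such a point is critical for each $H_t$, and so it is fixed by each $\phi_t$.

\begin{defn}
A fixed local maximum $x_0$ is totally degenerate if $D\phi_t(x_0)=\Id$ for every $t$.
\end{defn}

The main result is the following.

\begin{theorem}[Chance]\label{main}
Let $x_0$ be a totally degenerate fixed local maximum of a loop $\{\phi_t\}$. Then $x_0$ has a neighborhood on which $H_t\equiv H_t(x_0)$ and $\phi_t=\Id$ for every $t$. In particular, the totally degenerate fixed local maxima of a loop form an open subset of $M$.
\end{theorem}

For global maxima this has an immediate consequence.

\begin{cor}[Chance]\label{global}
A fixed global maximum of a nonconstant loop is not totally degenerate.
\end{cor}

The proof in \cite{ch}, the only earlier one we know of, works in the Hamiltonian fibration over $S^2$ defined by the loop. It constructs an almost complex structure for which the constant section through $x_0$ is regular, and then examines the moduli space of nearby holomorphic sections.

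We argue instead as follows. In a Darboux chart, each point $w$ near $x_0$ is the midpoint of a unique short chord from a point $a_t(w)$ to its image $b_t(w)=\phi_t(a_t(w))$. The chain rule gives
\[
d(H_t\circ b_t)=2\,\omega(\dot b_t,\cdot),
\]
and the right side integrates to zero over a loop. Thus the time average of $H_t(b_t(w))$ equals that of the maximum value $H_t(x_0)$, which forces the two to agree at all times.

The identity is classical. It is the differential of the Hamilton--Jacobi equation for Poincar\'e's generating function (for this function see Weinstein \cite{we}). Generating functions were used in a similar way by Bialy and Polterovich \cite{bp} to study Hofer's metric near the identity; see also \cite[Part II]{lm}. Our observation is that total degeneracy makes the identity available on one neighborhood during the whole loop, and that nothing more is needed. We verify it directly, without introducing a generating function.

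Corollary \ref{global} is the starting point for the next result.

\begin{theorem}\label{circle}
Suppose that $x_0$ is a fixed global maximum of a nonconstant loop $\{\phi_t\}$. Then $x_0$ is also a fixed global maximum of a loop which is an effective circle action near $x_0$. If $n\ge2$, this loop can be chosen homotopic to an iterate of $\{\phi_t\}$.
\end{theorem}

This is due to Chance for $n\le2$ and to Wang and Zhou \cite{wz} in general. Their proofs use the classification of positive loops in $\Sp(2n)$ up to positive homotopy \cite{sl,wz}, which rests on a detailed study of eigenvalue collisions. Since the loop may be iterated, a stable form of the classification is enough, and this has a short proof (Proposition \ref{stable}). As in \cite{ch,wz}, the last step is a lemma of McDuff.

Recall that $M$ is \emph{uniruled} if some genus zero Gromov--Witten invariant in a nonzero class, with a point among its constraints, is nonzero. McDuff \cite[Theorem 1.1]{mc} proved that $M$ is uniruled if it has a loop with a fixed maximum near which the loop is an effective circle action. Lalonde and McDuff \cite[Part I, Proposition 2.1]{lm} proved that a loop minimizing the Hofer length $\int_0^1(\max H_t-\min H_t)\,dt$ in its homotopy class has a fixed global maximum. We therefore recover the applications in \cite{ch,wz}.

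\begin{theorem}
If $M$ has a nonconstant loop with a fixed global maximum, then $M$ is uniruled. In particular, $M$ is uniruled if some nontrivial class in $\pi_1(\Ham(M,\omega))$ contains a loop of minimal Hofer length.
\end{theorem}

Section \ref{positive} deduces Theorem \ref{circle} from Corollary \ref{global}. Section \ref{midpoints} proves Theorem \ref{main} and Corollary \ref{global}. It is independent of Section \ref{positive} and may be read first.

\subsection{Acknowledgements}
Section \ref{positive} borrows three further ideas. Multiplying conjugates of a loop to remove degeneracy comes from \cite{ch}. The semigroup of positive loops was introduced by Lalonde and McDuff \cite{lm2}. Gaining positivity by composing with a fast positive loop is a familiar device in contact geometry; see \cite{ep,hm}.

\section{Positive and Semipositive Loops}\label{positive}

In this section all loops are based at $\Id$ and are smooth and $1$-periodic in $t\in\R$. Periodicity can always be arranged by a nondecreasing change of time. Products of loops are taken pointwise, and $A^{(k)}_t=A_{kt}$ denotes the $k$-th iterate of $A$.

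\subsection{Loops of Matrices}
Identify $\R^{2n}$ with $\C^n$. A loop $A$ in $\Sp(2n)$ is generated by a quadratic Hamiltonian $-q^A_t$. It is \emph{positive} if every $q^A_t$ is positive definite, and \emph{semipositive} if every $q^A_t\ge0$. We have
\begin{equation}\label{product}
q^{AB}_t=q^A_t+q^B_t\circ A_t^{-1},\qquad q^{A^{(k)}}_t=k\,q^A_{kt}.
\end{equation}
The circle action $\mathrm{diag}(e^{2\pi i m_1t},\dots,e^{2\pi i m_nt})$ with positive integer weights $m_j$ is a positive loop of Maslov index $\sum m_j$. It is effective when $\gcd(m_1,\dots,m_n)=1$. We use two standard facts. The Maslov index identifies $\pi_1(\Sp(2n))$ with $\Z$. It is positive on positive loops, since all their crossing forms are positive definite \cite{rs}.

\begin{lemma}\label{fast}
Let $A$ be a positive loop and let $B,C$ be homotopic loops. For all large $N$, the loops $BA^{(N)}$ and $CA^{(N)}$ are homotopic through positive loops.
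\end{lemma}

\begin{proof}
Let $B^s$ be a smooth homotopy from $B$ to $C$. By \eqref{product} and compactness, the quadratic forms of $B^sA^{(N)}$ are at least $(Nc-c')|z|^2$, where $c>0$ and $c'$ do not depend on $s,t,N$.
\end{proof}

\begin{prop}\label{stable}
Let $n\ge2$, and let $A$ be a positive loop of Maslov index $nm$ with $m$ even. For all large $N$, the loop $AA^{(2N)}$ is homotopic through positive loops to an effective circle action.
\end{prop}

\begin{proof}
Consider semipositive loops up to homotopy through semipositive loops. By \eqref{product} their classes form a monoid, which we write additively. A nondecreasing reparametrization does not change the class of a loop, as one sees by interpolating linearly between the parameters. Given two loops, we may therefore assume that one moves only during the first half of the period and the other only during the second. They then commute, and their product is their concatenation. Hence the monoid is commutative and $[B^{(k)}]=k[B]$.

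The positive loop $R_t=e^{2\pi i mt}\,\Id$ is homotopic to $A$. Put $\alpha=[A]$ and $\rho=[R]$. For large $N$, Lemma \ref{fast} gives
\[
\alpha+N\alpha=\rho+N\alpha,\qquad \alpha+N\rho=\rho+N\rho .
\]
Using each relation $N$ times, we get $2N\alpha=N\rho+N\alpha=2N\rho$. Thus $A^{(2N)}$ and $R^{(2N)}$ are homotopic through semipositive loops. Multiplying by $A$ gives a homotopy through positive loops from $AA^{(2N)}$ to $AR^{(2N)}$.

The circle action $S$ with weights $(m+1,m-1,m,\dots,m)$ is also homotopic to $A$. By Lemma \ref{fast}, for large $N$ the loop $AR^{(2N)}$ is homotopic through positive loops to $SR^{(2N)}$. This is a circle action whose first two weights are $(2N+1)m\pm1$. They are consecutive odd numbers, so the action is effective.
\end{proof}

\subsection{Proof of Theorem \ref{circle}}
Let $\Pp$ be the set of loops in $\Ham(M,\omega)$ with a fixed global maximum at $x_0$. For $f\in\Pp$ with Hamiltonian $H_t$, write $G^f_t=H_t(x_0)-H_t\ge0$. Let $\Gamma$ be the group of Hamiltonian diffeomorphisms fixing $x_0$. If $f,g\in\Pp$, $k\in\Gamma$ and $s\in\R$, then the product $f_tg_t$, the conjugate $k^{-1}f_tk$ and the time shift $f_{t+s}f_s^{-1}$ lie in $\Pp$. Their functions are, respectively,
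\begin{equation}\label{operations}
G^f_t+G^g_t\circ f_t^{-1},\qquad G^f_t\circ k,\qquad G^f_{t+s}.
\end{equation}
The last two loops are homotopic to $f$.

Call a nonnegative function vanishing at $x_0$ \emph{definite} if it has no other zero and its Hessian at $x_0$ is positive definite. Among nonnegative functions vanishing at $x_0$, this is a $C^2$-open condition.

\begin{lemma}\label{definite}
If $\phi\in\Pp$ is nonconstant, then some iterate of $\phi$ is homotopic to a loop $f\in\Pp$ such that every $G^f_t$ is definite.
\end{lemma}

\begin{proof}
By Corollary \ref{global}, the Hessian of $G^\phi_t$ at $x_0$ is nonzero for some $t$. After a time shift we may take $t=0$. The group $\Gamma$ is transitive on $T_{x_0}M\setminus\{0\}$ and on $M\setminus\{x_0\}$. By compactness of the unit sphere, some finite sum of functions $G^\phi_0\circ k$, $k\in\Gamma$, has positive definite Hessian at $x_0$. This sum has no other zero in an open neighborhood of $x_0$. The complement of the neighborhood is compact, so finitely many more terms make the sum definite.

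By \eqref{operations} the resulting sum is $G^g_0$, where $g$ is the product of the corresponding conjugates of $\phi$. Choose an integer $\ell\ge1$ such that $G^g_t$ is definite for $|t|\le1/\ell$, and let $f$ be the product of the time shifts of $g$ by $j/\ell$, $0\le j<\ell$. By \eqref{operations}, each $G^f_t$ is a sum of nonnegative functions of which at least one is definite.
\end{proof}

We quote the following from \cite[Lemma 2.22]{mc}.

\begin{lemma}[McDuff]\label{mcduff}
Let $f\in\Pp$ have every $G^f_t$ definite, and suppose that $Df_t(x_0)$ is homotopic through positive loops to a linear circle action. Then $f$ is homotopic, through loops with a fixed maximum at $x_0$, to a loop which agrees with this action near $x_0$.
\end{lemma}

Now take $f$ from Lemma \ref{definite}. Its linearization $A_t=Df_t(x_0)$ is positive, and so has positive Maslov index. If $n=1$, this forces $M=S^2$ by \cite[Remark 1.3]{mc}, and a full rotation about $x_0$ is the required loop. If $n\ge2$, replace $f$ by $f^{(2n)}$, so that $A$ satisfies the hypothesis of Proposition \ref{stable}. For large $N$, Lemma \ref{mcduff} then applies to $ff^{(2N)}$ and proves Theorem \ref{circle}. \qed

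\section{Chords and Their Midpoints}\label{midpoints}

We now prove Theorem \ref{main} and Corollary \ref{global}. Let $x_0$ be a totally degenerate fixed local maximum of the loop $\{\phi_t\}$. Subtract $H_t(x_0)$ from $H_t$, and choose a Darboux chart $U\subset\R^{2n}$ centered at $x_0=0$ on which $H_t\le H_t(0)=0$ for every $t$.

\subsection{The Midpoint Identity}
Since $\phi_t(0)=0$ and $D\phi_t(0)=\Id$ for all $t\in[0,1]$, there is a closed ball $B\subset U$ about $0$, of radius $r>0$, such that $\phi_t(B)\subset U$ and $\|D\phi_t-\Id\|\le1$ on $B$ for all $t$. Let $W$ be the open ball of radius $r/2$ about $0$.

For $w\in W$, the map $z\mapsto w-\frac12(\phi_t(z)-z)$ is a $\frac12$-contraction of $B$ into its interior. Its fixed point is the unique point $a_t(w)\in B$ with
\begin{equation}\label{chord}
a_t(w)+b_t(w)=2w,\qquad\text{where } b_t=\phi_t\circ a_t .
\end{equation}
As $\Id+D\phi_t$ is invertible on $B$, the implicit function theorem shows that $a_t(w)$ is smooth in $(t,w)$. By uniqueness $b_t(0)=0$, and $b_0=b_1=\Id$ because $\phi_0=\phi_1=\Id$.

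\begin{lemma}\label{identity}
On $W$ we have $d(H_t\circ b_t)=2\,\omega(\dot b_t,\cdot)$, where the dot denotes $\partial/\partial t$.
\end{lemma}

\begin{proof}
Fix $t$ and $w$, and let a prime denote the derivative in $w$ along a vector $v\in\R^{2n}$. Put $\Phi=D\phi_t(a_t(w))$. Differentiating the two equations in \eqref{chord} gives
\[
a'+b'=2v,\qquad \dot a=-\dot b,\qquad b'=\Phi a',\qquad \dot b=X_t(b)+\Phi\dot a .
\]
Since $\Phi$ is symplectic,
\[
dH_t(b')=\omega(\dot b-\Phi\dot a,\,b')=\omega(\dot b,b')-\omega(\dot a,a')=2\,\omega(\dot b,v).\qedhere
\]
\end{proof}

\subsection{Totally Degenerate Maxima}

\begin{proof}[Proof of Theorem \ref{main}]
Define $F:W\to\R$ by
\[
F(w)=\int_0^1H_t(b_t(w))\,dt .
\]
By Lemma \ref{identity}, $dF=2\,\omega(b_1-b_0,\cdot)=0$, so $F\equiv F(0)=0$. The integrand is continuous, and it is nonpositive because $b_t(W)\subset U$. Hence $H_t\circ b_t\equiv0$ for every $t$. Lemma \ref{identity} now gives $\dot b_t=0$, so $b_t=\Id$, and then $a_t=\Id$ by \eqref{chord}. Thus $H_t=0$ and $\phi_t=\Id$ on $W$ for every $t$. In particular, every point of $W$ is a totally degenerate fixed local maximum.
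\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
The totally degenerate fixed global maxima are the points $x$ with $H_t(x)=\max H_t$ and $D\phi_t(x)=\Id$ for all $t$. They form a closed set, which is also open by Theorem \ref{main}. If it is nonempty, it is all of $M$. Then every $H_t$ is constant on $M$, and the loop is constant.
\end{proof}

\begin{remark}
Total degeneracy was used only to solve \eqref{chord}, and for this it is enough that $-1$ is never an eigenvalue of $D\phi_t(x_0)$. Indeed, the map $(t,z)\mapsto(t,\frac12(z+\phi_t(z)))$ fixes the compact segment $[0,1]\times\{0\}$ pointwise and then has invertible differential along it, so it is a diffeomorphism near the segment. Consequently, at a fixed global maximum of a nonconstant loop, $D\phi_t(x_0)$ has the eigenvalue $-1$ for some $t$. For a full rotation of $S^2$ this happens exactly at the half turn.
\end{remark}

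\end{document}
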